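# Noise and Rational Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a chance of facing a tit-for-tat player still force cooperation in the finitely repeated prisoner's dilemma when actions can be misread? We add public noise to the informed player's action in the model of Kreps, Milgrom, Roberts and Wilson. Without noise, every equilibrium is cooperative in almost all periods. When the loss from being exploited is large, arbitrarily small noise overturns this conclusion for every prior. As the horizon grows, the uninformed player's worst equilibrium payoff converges to the prior probability $\pi$ of tit-for-tat, on a scale where mutual defection pays $0$ and mutual cooperation pays $1$. As the noise then vanishes, the equilibrium payoff set converges to the segment from $(\pi,\pi)$ to $(1,1)$.

## 1. Introduction

Many relationships have a known end date. A supply contract expires, a joint venture winds up, a colleague retires. Backward induction says that the parties should never cooperate, yet they often do. The standard explanation is due to Kreps, Milgrom, Roberts and Wilson (1982), hereafter KMRW. If one player might be committed to tit-for-tat, then *every* sequential equilibrium of a long prisoner's dilemma is cooperative in almost all periods.

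Their argument uses perfect monitoring. One unprovoked defection exposes a player as rational, and cooperation then unravels. Once actions can be misread, no observation exposes anyone. Reputation bounds against short-lived opponents are known to survive noise, but we have found no corresponding answer for KMRW's model. Does a reputation for reciprocity still guarantee cooperation?

This paper shows that it need not. We keep KMRW's game, with its single tit-for-tat type, and let the informed player's action be publicly misread with a small probability $\varepsilon$. The gain from cheating is arbitrary, and the loss from being cheated is sufficiently large.

Nearly full cooperation remains an equilibrium. But if tit-for-tat has prior probability $\pi$, there is also an equilibrium in which both players defect for roughly the first $1-\pi$ share of the game. The uninformed player cannot be held any lower, because she can secure $\pi$ by testing her opponent. Theorem 1 characterizes the limit payoff set, which is a single point without noise and a segment with vanishing noise.

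The mechanism is as follows. With noise, a defection costs the informed player only part of his reputation. Different equilibria price that loss differently, so they divide the gains from cooperation in slightly different proportions. Over a long horizon the differences become large enough to compensate him for any behavior, including behavior that reveals his type. Revelation can then be used to punish an opponent who tries to start cooperating early.

**Related Literature.** Fudenberg and Levine (1992) establish reputation bounds with noise against short-lived opponents. Aoyagi (1996) and Celentani, Fudenberg, Levine and Pesendorfer (1996) allow a long-lived opponent who is much less patient than the informed player. Cripps, Mailath and Samuelson (2004) show that noise eventually erodes reputations. These results do not determine payoffs when two equally patient players face a finite horizon.

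With an infinite horizon and equal discounting, Cripps, Dekel and Pesendorfer (2005) and Atakan and Ekmekci (2015) obtain reputation bounds in special classes of games, with the informed player's actions perfectly observed. Cripps and Thomas (1997) and Chan (2000) show that reputation can fail when the prior is small. We owe to them the idea that the uninformed player can be deterred by what happens after the rational type is revealed. Their punishments come from the many equilibria of the complete-information game. Our complete-information game has a unique equilibrium, and our result covers every prior.

The finite-horizon folk theorems of Benoît and Krishna (1985) and, with public monitoring, Hörner and Renault (2023) need several stage-game equilibria. Fudenberg and Maskin (1986) do without them by tailoring the commitment types to the target payoff. We hold KMRW's type fixed.

Our proofs also use the recursion of Abreu, Pearce and Stacchetti (1990), the endgame mixing of Kreps and Wilson (1982) and Milgrom and Roberts (1982), belief splitting (Aumann and Maschler, 1995), end-of-block transfers (Hörner and Olszewski, 2006), and entropy bounds (Gossner, 2011).

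## 2. Model

**Setting.** Player 1 (he) and player 2 (she) interact for $T$ periods and maximize the sum of their payoffs. In each period they simultaneously choose $a,b\in\{0,1\}$, where $1$ means cooperate. They receive $u(a,b)$ and $u(b,a)$, where
$$u(1,1)=1,\qquad u(0,0)=0,\qquad u(0,1)=h:=1+g,\qquad u(1,0)=-l,$$
and $l\ge g>0$. Player 2's action is public. Player 1's action generates a public signal $y$, equal to $a$ with probability $1-\varepsilon$ and to $1-a$ otherwise. A public randomization device is available before each period.

With probability $\pi\in(0,1)$, player 1 is a *tit-for-tat type*, who cooperates in period 1 and then copies player 2's previous action. Otherwise he is *normal*. His *reputation* $p$ is the posterior probability of tit-for-tat.

**Interpretations.** Player 1 may be a supplier whose care is reflected imperfectly in quality, and player 2 a buyer whose payments are observed. Player 2 learns nothing from her payoffs beyond $y$. Indeed, extend $u$ affinely in each argument and let $\hat y=(y-\varepsilon)/(1-2\varepsilon)$. Her realized payoff can be taken to be $u(b,\hat y)$, whose mean is $u(b,a)$.

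**Strategies and equilibria.** An **equilibrium** is a sequential equilibrium in strategies that depend only on the public history. This restriction does not affect payoffs. Player 2 has no private information, and given the public history, player 1's past actions are irrelevant to his future payoffs. Write $V$ for the normal type's expected total payoff and $W$ for player 2's. Let $\mathcal E_T(\varepsilon)$ be the set of equilibrium values of $(V/T,W/T)$.

**Proposition 1.** *An equilibrium exists for every $\varepsilon\in(0,1/2)$.*

## 3. Results

Our benchmark is KMRW's conclusion. Appendix A.3 adapts their proof to confirm that public randomization does not disturb it.

**Proposition 2 (KMRW).** *If $\varepsilon=0$, the expected number of periods without mutual cooperation is bounded across horizons and equilibria. Hence $\mathcal E_T(0)\to\{(1,1)\}$.*

The table compares this benchmark with our findings for long horizons.

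| | Nearly full cooperation | Player 2's worst average payoff |
|---|---|---|
| No noise | *All* equilibria | $1$ |
| Small noise, large $l$ | *Some* equilibrium | $\pi$ |

### 3.1. Main Result

**Theorem 1.** *Fix $g>0$ and let $l$ be sufficiently large. There are $\bar\varepsilon>0$ and $\bar K$ such that, for every prior $\pi\in(0,1)$:*

1. *If $0<\varepsilon<\bar\varepsilon$, player 2's lowest average equilibrium payoff converges to $\pi$ as $T\to\infty$.*
2. *If $0<\varepsilon<\bar\varepsilon$, $\pi+\bar K\varepsilon<c\le1$, and $T$ is large, then some equilibrium has both players defect in every period from $2$ to $(1-c)T$ and gives each an average payoff within $\bar K\varepsilon$ of $c$.*
3. *With $d_H$ denoting Hausdorff distance,*
$$\lim_{\varepsilon\downarrow0}\ \limsup_{T\to\infty}\ d_H\big(\mathcal E_T(\varepsilon),\{(c,c):\pi\le c\le1\}\big)=0 .$$

The payoffs and the prior are held fixed as the noise vanishes, so KMRW's prediction is discontinuous at $\varepsilon=0$. The next three subsections describe the ingredients. Propositions 3 and 4 assume that $l$ is large and that $\varepsilon>0$ is small given $(g,l)$.

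### 3.2. Cooperation under Noise

Cooperation near the end of the game needs a minimum reputation, which falls exponentially in the number of periods left. When $l$ is large, the rate of decline is a matter of coordination, and each rate supports its own cooperative equilibrium. Write $s^+=\max\{s,0\}$.

**Proposition 3.** *There are $\theta_1,\theta_2>0$ and $r_2<r_1<1<\lambda_1<\lambda_2$, with $r_i,\lambda_i=1+O(\varepsilon)$, for which the following holds. Let*
$$s_i(n,p)=\lambda_in-\theta_i^{-1}\log(1/p),\qquad x_i(n,p)=pn+(1-p)\,r_i\,s_i^+(n,p).$$
*Fix $\hat p<1$. For $i=1,2$, the $n$-period game with prior $p\le\hat p$ has an equilibrium whose payoffs differ from $(s_i^+,x_i)$ by an amount bounded uniformly in $(n,p)$.*

The normal type cheats a little more often in the second family than in the first. Hence the ratio $V/W$ differs between them.

### 3.3. What Prevents Cooperation?

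**Proposition 4.** *Player 2's lowest equilibrium payoff is at most $\pi T+o(T)$.*

A cooperative equilibrium can be postponed, with mutual defection in the meantime, as long as player 2 prefers waiting to her worst equilibrium. Postponing both families as far as possible gives two equilibria with nearly the same $W$ and different $V$. Lotteries between them can make the normal type indifferent among all his actions without raising player 2's payoff.

We use this freedom twice. When the prior is small, the normal type can defect throughout a long block, which improves any positive bound on player 2's worst average payoff. That payoff therefore vanishes with the prior. At other priors, he can release a little information, so the worst payoff cannot touch a strictly concave function from below. These two facts place it below the line from $(0,0)$ to $(1,1)$.

### 3.4. What Limits Defection?

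**Proposition 5.** *Let $l\ge g$.*

1. *For fixed $\varepsilon\in(0,1/2)$, every equilibrium has $W\ge\pi T-o(T)$.*
2. *For any $\pi$ and $\eta>0$, if $\varepsilon>0$ is small and $T$ is then large, every equilibrium has $|V-W|\le\eta T$ and $V\le(1+\eta)T$.*

Player 2 obtains the first bound by cooperating until her losses reveal that she is being exploited. The second bound holds because, under accurate monitoring, frequent departures from tit-for-tat destroy player 1's reputation too quickly.

## 4. Discussion

**Other payoffs.** We use a large $l$ to obtain multiple equilibria near the end of the game and to leave slack in player 2's incentives. Theorem 1 settles whether KMRW's theorem extends to noisy monitoring in general. We do not know whether its conclusion survives for some other payoffs, such as $l=g$.

**Other monitoring structures.** We perturb only the informed player's action, since noise there is what prevents his exposure. Our proof does not cover two-sided noise or private signals, and it uses public randomization.

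**Order of limits.** The horizon needed in Theorem 1 depends on $\varepsilon$. The result concerns relationships long enough for many errors to occur.

## 5. Conclusion

We asked whether a reputation for reciprocity guarantees cooperation when actions can be misread. When being exploited is costly enough, it guarantees only what the uninformed player could secure on her own. Cooperation beyond that level is still attainable, but it depends on which equilibrium is played.

## A. Proof Appendix

### A.1. Equilibrium Existence

The *horizon* $n$ is the number of periods left. The *state* is $C$ or $D$ according as tit-for-tat is about to cooperate or defect. Let $E^C_n(p)$ and $E^D_n(p)$ be the sets of equilibrium continuation payoffs.

In a given period, let $\alpha$ and $\gamma$ be the probabilities that the normal type and player 2 cooperate. Let $q$ be the overall probability that player 1 cooperates. The signal probabilities are $P_1=\varepsilon+(1-2\varepsilon)q$ and $P_0=1-P_1$. If $(V_{yb},W_{yb})$ follows $(y,b)$, the gains from cooperating are
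$$\begin{aligned}G_1&=(1-2\varepsilon)\big[\gamma(V_{11}-V_{01})+(1-\gamma)(V_{10}-V_{00})\big]-\gamma g-(1-\gamma)l,\\ G_2&=\textstyle\sum_yP_y(W_{y1}-W_{y0})-qg-(1-q)l .\end{aligned}$$
Each $E_n$ is the convex hull of the payoffs generated by optimal $(\alpha,\gamma)$ and continuations from $E_{n-1}$ at the resulting states and posteriors.

**Proof of Proposition 1.** We show by induction that $E_n$ has nonempty compact convex values and a closed graph over $p\in(0,1)$. Posteriors are continuous in $(p,\alpha)$. Map $(\alpha,\gamma,(V_{yb},W_{yb}))$ to the best replies and the available continuations. Kakutani's theorem gives a fixed point. The equilibrium conditions are closed and payoffs are bounded, which gives the other properties. ∎

### A.2. The Main Theorem

#### A.2.1. Proof Overview

**Cooperative equilibria.** We arrange equilibria along monotone curves called ladders. Lemma 1 extends a ladder by one period, and Lemma 2 treats the endgame. Lemmas 3 and 4 estimate beliefs and payoffs at longer horizons. Lemma 5 verifies incentives, which yields Proposition 3.

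**Delay and punishment.** Lemma 6 postpones cooperative equilibria. Lemma 7 treats small priors, and Proposition 4 follows. These arguments use the construction only through Proposition 3.

**Bounds on all equilibria.** Lemma 8 shows that very low reputations end cooperation. It leads to Proposition 5.

#### A.2.2. Preliminary Calculations

Let $\delta=1/(100h)$. Choose $0.99<\kappa_1<\kappa_2<\kappa_3<1$ and $\iota\in(0,0.01)$ with
$$\sup_{t\ge\delta/5}(1+t)e^{-\kappa_1t}<1,\qquad \kappa_3<1-2\iota. \tag{A.1}$$
Next take $l$ large, and then $\varepsilon$ small. The constant $K$ may change from line to line. It and the constants in $O(\cdot)$ depend only on $(g,l)$, while $K_\varepsilon$ may also depend on $\varepsilon$. Put
$$N=\lfloor\delta l\rfloor,\quad \rho=\frac{1-\varepsilon}{\varepsilon},\quad g'=\frac g{1-2\varepsilon},\quad l'=\frac l{1-2\varepsilon},\quad v^*=h+\varepsilon g'.$$
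Thus $hN\le0.01l$.

We describe a belief by any of $p$, $R=1/p$, and the odds $L=R-1$. Subscripts $1$ and $0$ denote values after the two signals. In state $C$, the choices $\alpha\in[0,1]$ correspond exactly to the posteriors with
$$(1-\varepsilon)L_1+\varepsilon L_0=L,\qquad L_1\le L_0\le\rho^2L_1 .$$
The choice $\alpha=0$ gives $(L_1,L_0)=(L/\rho,\rho L)$. Also $P_1=(1-\varepsilon)R_1/R$ and $P_0=\varepsilon R_0/R$. Since either player can always defect, $V\ge0$ and $W\ge hq$. Equilibria are in state $C$ unless we say otherwise.

*Restarts.* Fix a belief and an equilibrium $(V_k,W_k)$ for each horizon $k<n$. At horizon $n$ in state $D$, let player 1 defect until player 2 cooperates, and then play the given equilibrium. Let her choose the time optimally. This *restart equilibrium* pays $(0,0)$ if $\max_kW_k\le l$. Otherwise it pays $(h+V_k,W_k-l)$ for a $k$ that maximizes $W_k$.

*Ladders.* A *ladder* is a continuous path $z\mapsto(L(z),v(z))$, with $L>0$ nondecreasing, $v$ nonincreasing, and $L\to0$ at its open left end. Points are identified with their parameters, and $v$ is the payoff promised to the normal type. Points $z_1\le z_0$ form a *pair* if
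$$F(z_1,z_0):=\max\{v_1-v_0-g',\ L_0-\rho^2L_1\}=0 .$$
Their *parent* is given by
$$L=(1-\varepsilon)L_1+\varepsilon L_0,\qquad v=h+\varepsilon v_1+(1-\varepsilon)v_0\ \ge\ v_1+1-\varepsilon g'. \tag{A.2}$$
Suppose player 2 cooperates and signal $y$ leads to $z_y$. Then the corresponding $\alpha$ is optimal and delivers $v$, because $G_1\le0$, with equality unless $\alpha=0$. Call the parent a *corner* if $v_1-v_0<g'$.

**Lemma 1.** *Let $\bar z_0$ be the earliest point that forms a pair with $\bar z_1$. There is a continuous path of pairs, nondecreasing in both coordinates, that covers every $z_1\le\bar z_1$ and ends at $(\bar z_1,\bar z_0)$. Their parents form a ladder.*

**Proof.** $F$ is continuous, nonincreasing in $z_1$, nondecreasing in $z_0$, and negative on the diagonal. So each $z_1\le\bar z_1$ has an earliest partner, which is nondecreasing in $z_1$. Fill in the jumps of this function. Continuity and monotonicity give $F=0$ on the completed graph. The parents are monotone by (A.2), and $L\le\rho L_1\to0$ at the left end. ∎

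#### A.2.3. The Endgame

At horizons up to $N$, payoffs are at most $hN<l$, so $(0,0)$ is available in state $D$. In this subsection it follows every defection by player 2.

**Lemma 2.** *For $2\le n\le N$ there are a ladder with $L\to\infty$ and a continuous function $W(z)$, with $(v,W)\in E_n^C$ at every point, such that:*

(a) *the points with $v=0$ form a final segment, the* tail, *on which $W=h/R$;*

(b) *$\Phi:=R(l+W-g)\le l(1+2/l)^n$ wherever $v>0$;*

(c) *some* marked *point has $v\in[h-\iota,v^*]$, $W\ge h-\iota$ and $R\ge e^{\kappa_3(n-1)/l}$, and $W\le h$ from that point on.*

By (b), every point up to the start of the tail satisfies
$$R\le e^{2n/l}\,l/(l-g)\le e^{3\delta},\qquad W\ge h/R\ge g+0.9 . \tag{A.3}$$

**Proof.** At $n=2$ the normal type defects, and player 2 is willing to cooperate exactly when $L\le1/l$. Take $\gamma=1$ up to $L=1/l$, lower $\gamma$ to $0$ there, and keep $\gamma=0$ afterward. Then $\Phi\le l+2$ wherever $v>0$. Mark the point $(1/l,h)$.

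Given the ladder for $n-1$, let $z^g$ be its last point with $v=g'$. It comes after the marked point, where $L\ge1/(2l)$. We first build a continuous path of equilibria in four stages.

*Stage 1.* Apply Lemma 1 to $z^g$ and the first point of the tail, with $\gamma=1$. By (A.3), $P_0=O(\varepsilon)$ and $G_2>0$.

*Stage 2.* Keep $z_1=z^g$ and move $z_0$ along the tail. For any $z_1\le z^g$ and $z_0$ on the tail, $G_2$ has the sign of $\Lambda(z_1)-R$, where
$$\Lambda(z_1)=\frac{(1-\varepsilon)R_1\,[W(z_1)+l'-g']+\varepsilon h}{l+\varepsilon(l'-g')}=\frac{\Phi(z_1)}l+O(\varepsilon)\ \ge\ R_1+\frac{0.8}l .$$
Stop when $R=\Lambda(z^g)$. Throughout this stage $v=v^*$.

*Stage 3.* Move $z_1$ backward from $z^g$, keeping $R=\Lambda(z_1)$, until $L=\rho L_1$ for the first time. This must happen, since $L\ge0.8/l$ while $L_1\to0$. The posterior $L_0\ge(L-L_1)/\varepsilon$ stays on the tail. So player 2 is indifferent and $W=hq$. Make the normal type indifferent by setting
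$$\gamma=\frac l{l-g+(1-2\varepsilon)v_1}.$$
His payoff $v=\gamma(h+\varepsilon v_1)$ starts at $v^*$ and decreases in $v_1$.

*Stage 4.* Now $\alpha=0$. Lower $\gamma$ to $0$. Then raise $L$ to infinity with $\alpha=\gamma=0$, which gives $(0,h/R)$. To check that $G_2\le0$, take any $z_1$ with odds $L/\rho$. If $z_1\le z^g$, the stopping rule in Stage 3 gives $\Lambda(z_1)<R$. Otherwise $p=O(\varepsilon)$ and $G_2\le hN-(1-p)l<0$.

Along this path $v$ is nonincreasing, but $L$ may fall in Stage 3. On each maximal open interval where $L$ is below its running maximum, the two endpoints have the same belief. Replace that part of the path by lotteries between the endpoints. The result is a ladder satisfying (a), and $W\le h$ from Stage 3 on.

For (b), in Stages 1 and 2 we have $Rq=R_1+O(\varepsilon)$. Hence
$$\Phi=R_1[1+l+W(z_1)]-gR+O(\varepsilon)\le(1+1/l)\Phi(z_1)+O(\varepsilon).$$
Later points with $v>0$ have $W\le h$ and $lR\le\sup_{z_1\le z^g}\Phi(z_1)+O(\varepsilon)$. In both cases (b) follows.

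For (c), consider the Stage 3 points whose $z_1$ lies between the old marked point and $z^g$, and mark one with the largest $R$. It survives the replacement. It has $\gamma,q\ge1-1/l-O(\varepsilon)$, so $v,W\ge h-\iota$. Its $R$ exceeds that of the old marked point by a factor of at least $1+(1-\iota)/l-O(\varepsilon)\ge e^{\kappa_3/l}$. ∎

#### A.2.4. Cooperative Equilibria

Fix $\theta\in\{\theta_1,\theta_2\}$, where $\theta_i=\kappa_i/l$. Let $Q$ be the law of independent signals with $Q(y=0)=\varepsilon$. Let $X(y)=u(\hat y,1)$, so that $X(1)=1-\varepsilon g'$ and $X(0)=v^*$. Define
$$\lambda(\theta)=\theta^{-1}\log\mathbb E_Qe^{\theta X}=1+\varepsilon\Big(\frac{e^{\theta g}-1}\theta-g\Big)+O(\varepsilon^2).$$
Write $\lambda=\lambda(\theta)$ and
$$s=\lambda n-\theta^{-1}\log R,\qquad A_n(v)=e^{\theta(\lambda n-v)},\qquad B_n(v)=e^{(\theta/2)(\lambda(\theta/2)n-v)}.$$
Then $B\le A^{1/2}e^{-\varepsilon n/K}$. Away from corners $v_y=v-X(y)$, so $A$ and $B$ move as $Q$-martingales.

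The *arc* at horizon $n$ consists of the points with $R=A_n(v)$, as $v$ falls from $\frac12+v^*$ to $\frac12$. We define ladders $\Gamma_n$, for $n\ge N$, that end with their arcs.

- For $\Gamma_N$, follow the ladder of Lemma 2 until $R$ reaches $A_N(\frac12+v^*)$, lower $v$ to $\frac12+v^*$, and append the arc. This is possible because, by (A.2), a parent whose $z_1$ is the marked point at horizon $N-1$ has both a larger $R$ and a larger $v$.
- For $n>N$, the endpoints of the previous arc form a pair whose parent is the start of the new arc. Apply Lemma 1 and append the new arc.

Points on arcs and points of $\Gamma_N$ are *terminal*. All others are *active*, and player 2 is to cooperate at them. The ladder $\Gamma_n$ covers exactly the beliefs with $s\ge\frac12$. Active points have $s\ge\frac12+v^*$.

**Lemma 3.** *For some $K_0$ depending only on $(g,l)$, every point of every $\Gamma_n$ has $|L-A|\le K_0B$. Corners have $L\le KB$. Active points have $R_0\le KR_1$, and hence*
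$$P_0\le K\varepsilon,\qquad 1-q\le K\varepsilon,\qquad R-R_1\le K\varepsilon R. \tag{A.4}$$

**Proof.** At terminal points $|L-A|$ is bounded and $B$ is bounded away from zero. This fixes $K_0$. The martingale property passes the bound to parents that are not corners.

At a corner, let $d=g'-(v_1-v_0)>0$ and $\bar v_y=v-X(y)$. Then $v_1=\bar v_1-(1-\varepsilon)d$ and $v_0=\bar v_0+\varepsilon d$. Since $L=L_0/\rho$,
$$L\le K\varepsilon(A+K_0B), \tag{A.5}$$
which gives the upper bound.

For the lower bound, let $f_n=A_n-K_0B_n$ and suppose $f_n(v)>0$. Then $K_0B_{n-1}\le(1+K\varepsilon)A_{n-1}$ on $[\bar v_0,\bar v_1]$. So $-f'_{n-1}$ lies between $\theta A_{n-1}/3$ and $\theta A_{n-1}$ there, and $A_{n-1}$ varies by a factor of at most $2$. As $(1-\varepsilon)^2/3>2\varepsilon^2$,
$$L\ge(1-\varepsilon)f_{n-1}(v_1)+\varepsilon f_{n-1}(v_0)\ge(1-\varepsilon)f_{n-1}(\bar v_1)+\varepsilon f_{n-1}(\bar v_0)=f_n(v).$$
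Combining $L\ge A-K_0B$ with (A.5) gives $A,L\le KB$ at corners.

Finally, $|L-A|\le K_0A^{1/2}$ implies $A\le KR$ and $R\le K(1+A)$. Since $v_1-v_0\le g'$, we obtain $R_0\le KR_1$. ∎

Starting from $z\in\Gamma_n$, let $\tau$ be the number of periods until a terminal point is reached. Let $Y(z)$ be player 2's expected payoff over those periods. Let $Z(y)=u(1,\hat y)$ and
$$r=\frac{\mathbb E_Q[e^{\theta X}Z]}{\mathbb E_Q[e^{\theta X}X]}.$$
Raising $\theta$ shifts weight toward $y=0$. So $r$ is below $1$ and strictly decreasing in $\theta$, and $r=1-O(\varepsilon)$. Put $n_\varepsilon=\lceil\varepsilon^{-3/2}\rceil$.

**Lemma 4.** *Let $z\in\Gamma_n$.*

(a) *$\tau\le(1+K\varepsilon)s$ on every path, and $(1-K\varepsilon)s-\lambda N\le Y\le\mathbb E\tau$.*

(b) *If $n\ge n_\varepsilon$, then $H-hN-1\le Y\le H+1$, where $H=p(n-N)+(1-p)rv$.*

(c) *If $N\le k<n$ and $z'$ is the last point of $\Gamma_k$ with the same belief as $z$, then $Y(z')\le Y(z)+hN+2$.*

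**Proof.** (a) By (A.4), each active period lowers $s$ by at least $1-K\varepsilon$, and by at most $1+K\varepsilon$ in expectation. It pays player 2 between $1-K\varepsilon$ and $1$ in expectation. Terminal points have $s\in[0,\lambda N]$.

(b) Let $\sigma\le\tau$ be the first time at a corner or a terminal point, and let $S_t=\sum_{j<t}[Z(y_j)-rX(y_j)]$. Up to $\sigma$, the process $A_tS_t$ is a $Q$-martingale by the definition of $r$. The law $P$ of signals under the normal type has density $L_t/L$ with respect to $Q$. Since $|S_t|\le Kn$ and $\mathbb E_QB_\sigma=B$, Lemma 3 gives
$$L\,|\mathbb E_PS_\tau|\le Kn\big(\mathbb E_Q|L_\sigma-A_\sigma|+\mathbb E_Q[L_\sigma;\sigma<\tau]\big)\le KnB .$$
On arcs, $L$ and $B$ are bounded away from zero. Because $L$ is a $Q$-martingale throughout,
$$Q(\tau<n-N)\le K\,\mathbb E_QB_\sigma+K\,\mathbb E_Q[L_\sigma;\sigma<\tau]\le KB .$$
Player 2 earns $\mathbb E_Q\tau$ against tit-for-tat, and $\mathbb E_P\sum_{j<\tau}X(y_j)=v-\mathbb E_Pv_\tau$. Therefore
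$$RY=n-N+Lr(v-\mathbb E_Pv_\tau)+O(nB).$$
Here $0\le v_\tau\le hN$. Also $nB/R\le Kne^{-\varepsilon n/K}$, which tends to zero with $\varepsilon$, uniformly over $n\ge n_\varepsilon$.

(c) If $z$ is terminal, no active point at a shorter horizon has its belief, so $Y(z')=0$. Otherwise let $z^\circ$ be the last point of $\Gamma_{n-1}$ with the belief of $z$. Then $z_1\le z^\circ$, so (A.2) gives $H(z^\circ)\le H(z)$. We claim that $Y(z^\circ)\le Y(z)$ when $n\le n_\varepsilon$. Iterating these two inequalities and using (b) proves (c).

To prove the claim, start two processes at $z_1$ and $z^\circ$, and drive them by the same signals under $Q$. Their order is preserved. So the second terminates no later, at a time $\tau^\circ$, and until then the difference of their $R$ values is a nonnegative martingale. For each process, $RY$ is the $Q$-expectation of the sum, over active periods, of $Z(y)$ times the posterior $R$. Each summand has positive conditional mean, and $Z\le1+K\varepsilon$. Drop the first process's summands from $\tau^\circ$ on, and apply (a) to $\tau^\circ$. This gives
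$$RY(z^\circ)-R_1Y(z_1)\le(1+K\varepsilon)\,s(z_1)\,(R-R_1).$$
By (a) and (A.4), $Y(z^\circ)-Y(z_1)\le K\varepsilon(1+\varepsilon n)$. Part (a) and $R_0\le KR$ also give $Y(z^\circ)-Y(z_0)\le K(1+\varepsilon n)$. Thus, for $n\le n_\varepsilon$,
$$Y(z)\ge1-K\varepsilon+P_1Y(z_1)+P_0Y(z_0)\ge Y(z^\circ)+1-K\varepsilon(1+\varepsilon n)\ge Y(z^\circ).\qquad∎$$

It remains to attach equilibria to these ladders. Call an equilibrium

- *bad* if $V\le\varepsilon l'$ and $W\le0.046l$;
- *good* if $|V-h|\le\iota$ and $h-\iota\le W\le0.048l$.

Let $n_0=\lfloor N/4\rfloor$, and let $R^*$ be the value of $R$ at the marked point for horizon $n_0$. That point is good. Define the *wedge* as the set of $(n,R)$ with
$$n\ge n_0,\qquad s\le3h,\qquad R^*\le R\le R^*e^{\kappa_3(n-n_0)/l}.$$
Lemma 2 and (A.3) give $e^{\kappa_3(n_0-1)/l}\le R^*\le e^{3n_0/l}$. So the wedge contains $(n_0,R^*)$ and every $(n,R)$ with $n\ge N-1$ and $-1\le s\le3h$.

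**Lemma 5.** *For every $n\ge n_0$:*

(a) *if $s\le3h$, a bad equilibrium exists, and $(0,0)$ is available in state $D$;*

(b) *a good equilibrium exists at every point of the wedge;*

(c) *if $n\ge N$, every point of $\Gamma_n$ has an equilibrium with $V=v$ and $Y\le W\le Y+0.05l$, and with $W\ge v-\frac14$ on the arc.*

**Proof.** We use induction on $n$. For each shorter horizon and each belief, fix a *reference* equilibrium. At horizons below $N$, take it from Lemma 2; horizons $0$ and $1$ are trivial. At other horizons, use the last ladder point with that belief, or the bad equilibrium if $s<\frac12$. All references satisfy
$$W\le(1+K\varepsilon)s^++0.05l,\qquad V\ge W-0.05l. \tag{A.6}$$
The first bound follows from Lemma 4(a). For the second, the normal type earns at least $1$ per active period whether he follows his strategy or always cooperates, so $V\ge\mathbb E\tau\ge Y$. All restarts below use the references. By (A.6), the restart pays $(0,0)$ when $s\le0.94l$.

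For horizons $k\le0.9l$, every equilibrium we construct has $W\le k+g<l$, and every restart pays $(0,0)$. This follows inductively, since player 2 earns at most $1$ per period until she defects, then at most $h$, and then nothing.

*(a), for $n\le0.9l$.* Take $\alpha=\gamma=0$. Continue with $(0,0)$ after $b=0$ and with the references after $b=1$. The payoff is $(0,hp)$. The reference at odds $\rho L$ is of this same form, so it has $W\le h$. Hence
$$G_2\le(p+\varepsilon)(n+g)+h-(1-p)l\le l\,[p(1+n/l)-1]+2h+O(\varepsilon).$$
This is negative by (A.1), because $p\le e^{(3h-\kappa_1n)/l}$ and $n/l\ge\delta/5$.

*(a), for $n>0.9l$.* Now $p+\varepsilon\le0.42$. For $L'\in[L/\rho,L]$, let $s'$ be the value of $s$ at horizon $n-1$ and odds $L'$. Consider the payoffs in $E^D_{n-1}$ at $L'$ with $W\le0.112l$. By (A.6), this set contains the restart whenever $s'\le1.062l$. At $s'=1.062l$, Lemma 4(a) shows that the horizon-$(n-2)$ reference has $W\ge1.051l$. By (A.6), the restart then has $V>l'$.

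These sets are convex and have a closed graph, and they contain $(0,0)$ for $s'\le0.94l$. By connectedness, we can choose $L_1$ with $s'\le1.062l$, and a member $(V',W')$ of its set, such that either

- $V'=l'$ and $s'\ge0.94l$; or
- $L_1=L/\rho$ and $V'\le l'$, with $(V',W')=(0,0)$ if $s'<0.94l$.

Take $\gamma=0$ and the $\alpha$ that produces $L_1$. After $b=0$, continue with $(V',W')$ if $y=1$ and with $(0,0)$ if $y=0$. After $b=1$, use the references. Then $\alpha$ is optimal, and $V=\varepsilon V'\le\varepsilon l'$.

If $s'\ge0.94l$, then $P_1\le R_1/R\le e^{\theta(3h-s')}\le0.4$. Otherwise $P_1\le p+\varepsilon$ and $W'=0$. In both cases $q\le P_1\le0.42$ and $W\le h+0.0448l\le0.046l$. By (A.6),
$$G_2\le0.42\cdot1.113\,l+0.051\,l-0.58\,l<0 .$$

*(b).* Let $n>n_0$. The wedge is convex in $(n,\log R)$, so it contains some $(n-1,R_1)$ with $1\le R/R_1\le e^{\kappa_3/l}$. Choose $\alpha$ to produce this posterior. Then $P_1,q\ge1-\kappa_3/l-O(\varepsilon)$.

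After $b=0$, continue with $(0,0)$. After $(y,b)=(0,1)$, use a bad equilibrium. After $(1,1)$, use a good equilibrium with probability $\mu$ and a bad one otherwise. Let $\Delta=V_{11}-V_{01}$. It equals $g'$ at some $\mu_0\le(g+O(\varepsilon))/(h-\iota)<1$.

If $G_2\ge0$ at $\mu_0$, take $\mu=\mu_0$ and $\gamma=1$. Otherwise, note that at $\mu=1$,
$$G_2\ge1-\iota-\kappa_3-h/l-O(\varepsilon)>0 .$$
Choose $\mu\in(\mu_0,1)$ with $G_2=0$, and set $\gamma=l/[l-g+(1-2\varepsilon)\Delta]\ge l/(l+2)$.

In both cases $G_1=0$, $V=\gamma(h+O(\varepsilon))$, and $W\ge hq\ge h-\iota$. In the second case $W=hq$. In the first, $W\le1+(0.046+0.002\mu_0)l\le0.048l$. So the equilibrium is good.

*(c), terminal points.* At a belief on the arc, good and bad equilibria exist for horizon $n-1$. Take $\alpha=\gamma=1$, with $(0,0)$ after $b=0$. After $(1,1)$, use the good equilibrium. After $(0,1)$, use the lottery with the bad one that lowers $V$ by $g'$. Then $G_1=0<G_2$. The resulting equilibrium has
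$$V\ge h+1-2\iota>\tfrac12+v^*,\qquad V-3\iota\le W\le0.05l .$$
Lotteries between it and the bad equilibrium from (a) deliver the arc. The rest of $\Gamma_N$ is delivered by Lemma 2 and, on the vertical segment, by lotteries between its endpoints.

*(c), active points.* Take $\gamma=1$. Continue with $z_y$ after $b=1$ and with the restart after $b=0$. By (A.2), the normal type's behavior is optimal and $V=v$. The bounds on $W$ are inherited from the terminal points.

By Lemma 4(c), every reference at belief $L_y$ and horizon below $n-1$ has $W\le W(z_y)+0.07l$. So $W_{y0}\le(W(z_y)-0.9l)^+$, and
$$G_2\ge P_1\min\{W(z_1),0.9l\}-g-O(\varepsilon).$$
It suffices to show that $W(z_1)\ge g+\frac14$. If $z_1$ is active, use $W\ge hq$. If $z_1\in\Gamma_N$, use $W\ge hp\ge he^{-\lambda\delta}$. If $z_1$ is on an arc, so is $z_0$, and $L_0/L_1$ is bounded. Then $v_1=v_0+g'\ge\frac12+g$, and we use $W\ge v-\frac14$. ∎

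**Proof of Proposition 3.** Let $\lambda_i$ and $r_i$ correspond to $\theta_i$, and use the reference equilibria. If $n<n_\varepsilon$ or $s_i<\frac12$, then the payoffs, $s_i^+$ and $pn$ are all bounded. Otherwise, since $p\le\hat p$ bounds $L$ away from zero, Lemma 3 bounds $A/R$ above and away from zero. So $v-s_i$ is bounded. Lemmas 4(b) and 5(c) then bound $W-x_i$. ∎

#### A.2.5. Delay and Punishment

From here on $\varepsilon$ is fixed. Let $\underline W_n(p)$ be player 2's lowest payoff in $E_n^C(p)$, and let $w(p)=\limsup_n\underline W_n(p)/n$.

**Lemma 6.** *Let $p\le\hat p<1$, and suppose $\underline W_k(p)\le\omega$ for all $k\le n$. Let $n_i$ be the largest $k\le n$ with $x_i(k,p)\le\omega$. In each state, some equilibrium at horizon $n$ has payoffs within a bounded distance of $(s_i^+(n_i,p),x_i(n_i,p))$. The bound is uniform in $(n,p,\omega)$.*

**Proof.** Both $x_i$ and $s_i^+$ are nondecreasing in the horizon, with bounded increments. Because $pk$ is bounded while $s_i\le0$, their changes are comparable up to an additive constant. So restarts built on Proposition 3 satisfy the same estimates in state $D$. If $x_i(n,p)-\omega$ is below a suitable constant, these equilibria suffice.

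Otherwise there are horizons $k'<k''<n$, at which $x_i$ exceeds $\omega$ by bounded amounts, whose state-$D$ payoffs satisfy $W',W''\ge\omega$ and $V''-V'\ge l'$. Both payoffs remain available in state $D$ at every longer horizon up to $n$. The players simply defect until the appointed horizon, and early cooperation by player 2 leads to her worst equilibrium.

In state $C$, take $\alpha=1$ and $\gamma=0$. After $b=0$, continue with $(V'',W'')$ if $y=1$ and with $(V',W')$ if $y=0$. After $b=1$, use player 2's worst equilibrium. Then $G_1\ge0>G_2$. ∎

**Lemma 7.** *$w(p)\to0$ as $p\to0$.*

**Proof.** Let $m(n,p)=\min_ir_is_i^+(n,p)$. Call $t>0$ *valid* if $\underline W_n(p)-t\,m(n,p)$ is bounded above over all $n$ and all sufficiently small $p$. We have
$$|x_i-r_is_i^+|\le ps_i^++K. \tag{A.7}$$
So every $t>1$ is valid. Let $t^*\le1$ be the infimum of the valid numbers. It suffices to show that $t^*=0$, so suppose $t^*>0$.

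Take a small $\zeta>0$ and a valid $t<t^*+\zeta$. Apply Lemma 6 with $\omega$ equal to $tm$ plus a constant. By (A.7), for small $p$ and large $m$, family $i$ gives
$$W\le(t^*+2\zeta)m,\qquad (t^*-\zeta)m\le r_iV\le(t^*+2\zeta)m .$$
Using lotteries, in either state we can attain every
$$V\in\big[(t^*+2\zeta)m/r_1,\ (t^*-\zeta)m/r_2\big]\quad\text{with}\quad W\le(t^*+2\zeta)m. \tag{A.8}$$

Let $\beta=t^*/(4h)$ and fix $\bar v\in(t^*/r_1,t^*/r_2)$. Suppose $p/\beta$ is small and $M=m(n,p/\beta)$ is large. Consider an initial block of $j=\lfloor\xi M\rfloor$ periods, with $\xi>0$ to be chosen. In this block the normal type uses the public behavior strategy equivalent to a lottery between tit-for-tat and always defecting. Choose the lottery so that the total probability of tit-for-tat behavior is $\beta$.

Every posterior $p'$ at the end of the block lies in $[p\rho^{-j},p/\beta]$. Hence
$$M-K_\varepsilon\big(j+\log(1/\beta)\big)\le m(n-j,p')\le M-j/2 .$$
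After the block, promise the normal type $\bar vM-\sum_{k\le j}u(\hat y_k,b_k)$. If $\xi$ is small, then for all small $\zeta$ and large $M$, this promise lies in the interval (A.8) after every history. It makes him indifferent at every history in the block.

Let player 2 best respond within the block. She earns at most $0$ per period against constant defection, and at most $h$ otherwise. Thus
$$\underline W_n(p)\le\beta hj+(t^*+2\zeta)(M-j/2)\le(t^*+2\zeta-t^*\xi/4)M+1 .$$
The difference $M-m(n,p)$ is bounded, and $\underline W_n(p)$ is bounded when $M$ is. So $t^*+2\zeta-t^*\xi/4$ is valid. For small $\zeta$ it is below $t^*$, a contradiction. ∎

**Proof of Proposition 4.** Proposition 3 gives $w\le\bar w$, where $\bar w(p)=\min_i[p+(1-p)r_i\lambda_i]$. Fix $\eta>0$, let $\varphi(p)=p+\eta p(1-p)$, and suppose $d=\sup(w-\varphi)>0$. By Lemma 7 and $\bar w(1)=1$, we have $w-\varphi\le d/2$ outside some compact interval $I\subset(0,1)$.

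The function $\psi=\min\{\varphi+d,\bar w\}$ is continuous, positive, and at least $w$. Let $\nu_i(p)=p/\lambda_i+(1-p)r_i$, so that $\nu_1>\nu_2$, and let
$$J(p)=\big(\psi(p)/\nu_1(p),\ \psi(p)/\nu_2(p)\big).$$
For fixed $p$, apply Lemma 6 with $\omega=\psi(p)n+o(n)$ and take lotteries. For large $n$, in either state, every value of $V/n$ in a given compact subset of $J(p)$ is attained with $W\le\psi(p)n+o(n)$.

By uniform continuity, there is an $\alpha<1$ so close to $1$ that, for every $p\in I$, the intervals $J(p_1)$ and $J(p_0)$ share a point $\bar v$. Let the normal type use this $\alpha$ for one period. Promise him $\bar vn-u(\hat y,b)$ afterward, so that he is indifferent, and let player 2 best respond. Letting $n\to\infty$ gives
$$w(p)\le\mathbb E\,\psi(p_y)\le\varphi(p)+d-\eta\operatorname{Var}(p_y).$$
The variance is bounded away from zero on $I$, which contradicts the definition of $d$. Hence $w\le\varphi$ for every $\eta>0$, and so $w(p)\le p$. ∎

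#### A.2.6. Bounds on All Equilibria

This subsection requires only $l\ge g$. Let $K_1=1+2h/\min\{g,1\}$ and $\underline p_n=\min\{g,1\}K_1^{-n}$.

**Lemma 8.** *For small $\varepsilon$, every equilibrium at horizon $n$, in either state, has $W\le K_1^np$. If $p\le\underline p_n$, then $\gamma=0$ and $V\le\varepsilon l'$, and in state $D$ also $\alpha=V=0$.*

**Proof.** We use induction, starting from zero payoffs at $n=0$. If $\alpha=0$, then $q\le p$. If $\alpha>0$, some $V_{1b}$ is at least $g$. Then $p_1>\underline p_{n-1}$, so $q\le2P_1\le2p/\underline p_{n-1}$. In both cases $W\le hq+K_1^{n-1}p\le K_1^np$.

Now let $p\le\underline p_n$. Then $G_2\le K_1^{n-1}p-g<0$, so $\gamma=0$. In state $D$ we have $p_1\le p$, so $V_{10}=0$. Hence $\alpha=0$, the belief is unchanged, and $V=0$. In state $C$ we have $p_0\le p$, so $V_{00}=0$. If $\alpha=1$, then also $V_{10}=0$, and cooperating is not optimal. So $\alpha<1$ and $V=\varepsilon V_{10}\le\varepsilon l'$. ∎

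**Proof of Proposition 5.** *Part 1.* At horizon $n$, let player 2 cooperate until the running sum of $u(1,\hat y)$ falls below $-\sqrt n$, and defect afterward. Against any strategy she expects at least $-\sqrt n-K_\varepsilon$. Against tit-for-tat the sum has drift $1$ after the first period, so she stops with vanishing probability and expects $n-o(n)$. Thus $W\ge pn-o(n)$, uniformly over beliefs and states.

*Part 2.* Use $\approx$ and $\gtrsim$ for relations that hold up to an error $e(\varepsilon)T+o(T)$, where $e(\varepsilon)\to0$ as $\varepsilon\to0$. Let $W^{\rm nor}$ and $W^{\rm tft}$ be player 2's payoffs against the two types. Let $V^{\rm tft}$ be player 1's payoff from playing tit-for-tat.

Start from any history with $L\ge\varepsilon^2$. Suppose the normal type departs from tit-for-tat with probability $d$ in some period. The signal then disagrees with tit-for-tat with probability $\beta\ge d/2$. Under the normal type, the expected increase in $\log L$ is the relative entropy
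$$\beta\log\frac\beta\varepsilon+(1-\beta)\log\frac{1-\beta}{1-\varepsilon}\ \ge\ \frac d2\log\frac1\varepsilon-1 .$$
By Lemma 8, at most one more departure occurs once $L\ge\rho/\underline p_T$. Stopping at that time bounds the expected number of departures by $KT/\log(1/\varepsilon)+K_\varepsilon$.

Now $u(a,b)-u(b,a)=(h+l)(b-a)$, and tit-for-tat copies $b$ with a lag. Therefore $V\approx W^{\rm nor}$, and at every history $|V^{\rm tft}-W^{\rm tft}|\le h+l$. Since $V+W^{\rm nor}\le2n$, we also have $n\gtrsim V$.

It remains to show that $V\approx V^{\rm tft}$ at the start of the game. Let player 1 play tit-for-tat. Stop when the game ends, when $L\le\sqrt\varepsilon$, or when the normal type is due to depart with probability one. Until then tit-for-tat is optimal. So $V-V^{\rm tft}\ge0$ is the expectation of the same difference at the stopping history.

At that history $L\ge\varepsilon^2$, so $n\gtrsim V$. Because $L$ is a martingale under tit-for-tat, $L\le\varepsilon^{-1/2}$ there with probability at least $1-\sqrt\varepsilon/\pi$. In that event, unless the game has ended, $L\le2\sqrt\varepsilon$ either at once or, with probability $1-\varepsilon$, one period later. Part 1 then gives $W^{\rm tft}\gtrsim n$, so $V^{\rm tft}\gtrsim n\gtrsim V$.

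Hence $V\approx V^{\rm tft}$ initially, and $W=\pi W^{\rm tft}+(1-\pi)W^{\rm nor}\approx V$. ∎

#### A.2.7. The Characterization

**Proof of Theorem 1.** Part 1 combines Propositions 4 and 5.

For part 2, the case $c=1$ is Proposition 3. For $c<1$, let $k=\lfloor(c-\varepsilon)T\rfloor$ and $\omega=x_1(k,\pi)$. Then $\omega\ge(c-K\varepsilon)T-o(T)$. With $\bar K$ large enough, part 1 gives $\underline W_n(\pi)\le\omega$ for all $n\le T$ once $T$ is large. Apply Lemma 6. Its delayed equilibrium has mutual defection from period 2 until the horizon is within a constant of $k$. Its average payoffs are within $\bar K\varepsilon$ of $c$.

For part 3, part 2 approximates every point of the segment, and Proposition 5 places every equilibrium payoff near it. ∎

### A.3. Other Results

**Proof of Proposition 2.** Let $\varepsilon=0$. A departure from tit-for-tat reveals the normal type, and both players then defect forever. In particular, he never departs in state $D$. Before a departure, $p\ge\pi$, and player 2 secures $W\ge\pi(n-1)-2l$ by cooperating until one occurs.

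A departure lowers her current payoff and ends a nonnegative continuation. So backward induction gives $W\le W^{\rm tft}$. Hence
$$V\ge V^{\rm tft}\ge W-(h+l)\ge\pi(n-1)-3l-h .$$
Departing pays at most $h$, so the normal type conforms whenever $n>\bar n:=\lceil1+(3l+2h)/\pi\rceil$. Player 2 can therefore secure $T-\bar n$.

Since $l\ge g$, her payoff against tit-for-tat is at most $T+h$ minus her number of defections. That number thus has expectation at most $\bar n+h$. Both types behave alike in the first $T-\bar n$ periods, and there each of her defections spoils at most two periods. ∎
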